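\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\te}{\otimes}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\newcommand{\parthead}[1]{\bigskip\noindent{\large\bf #1}}

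\begin{document}
\title{Self-dual Hopf algebras of pattern avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad showed that avoiding a set $A$ of permutations without global
descents gives a quotient $H_A$ of the Malvenuto-Reutenauer Hopf algebra, and
asked when $H_A$ is self-dual. We answer this for all $A$ and all fields:
1. In positive characteristic, $H_A$ is self-dual iff every nonempty avoiding
permutation can be grafted onto itself without creating a pattern from $A$.
2. In characteristic zero, the same is required only of permutations with two
different components.

For a single pattern of length $n\geq 3$, self-duality fails exactly when the
pattern begins with $1$ and ends with $n$.
\end{abstract}
\maketitle

\section{Introduction}

The Malvenuto-Reutenauer Hopf algebra \cite{MR} has a basis $M_\sigma$ indexed by
permutations, due to Aguiar and Sottile \cite{AS}. Let $A$ be a set of nonempty
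permutations without global descents. By \cite[Thm.~8.2]{Fl}, putting
$M_\sigma=0$ whenever $\sigma$ contains a pattern from $A$ gives a quotient Hopf
algebra $H_A$. Some of these quotients are self-dual, like the Loday-Ronco algebra
($A=\{213\}$). Others are not, like the quasi-symmetric functions
($A=\{213,132\}$). Problem 8.7 of \cite{Fl} asks which sets $A$ give a self-dual
quotient. We solve this problem.

\subsection{The criterion}
Draw a permutation $\sigma$ as the set of points $(i,\sigma(i))$. Put a new point
$*$ in a new row and a new column, such that either
\begin{itemize}
\item[i.] $\sigma$ has a point south-west of $*$ and none north-east of it, or
\item[ii.] $\sigma$ has a point north-east of $*$ and none south-west of it.
\end{itemize}
Replacing $*$ by a very small copy of $\sigma$ gives a {\it self-graft} of
$\sigma$. For instance $1234$ and $1342$ are self-grafts of $12$. The
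{\it components} of $\sigma$ are the permutations into which it is cut by its
global descents.

\begin{main}
Let $A$ be any set of permutations without global descents, and $\kk$ any field.
The following are equivalent:
\begin{itemize}
\item[a.] $H_A$ is isomorphic, as a graded Hopf algebra, to its graded dual.
\item[b.] $H_A$ is a free associative algebra.
\item[c.] Every nonempty $A$-avoiding permutation $\sigma$ has an $A$-avoiding
self-graft. In characteristic zero this is required only when $\sigma$ has two
different components.
\end{itemize}
\end{main}

\begin{corollary}\label{cor:single}
Let $\tau$ be a permutation of length $n\geq3$ without global descents. Then
$H_{\{\tau\}}$ is self-dual iff $\tau(1)\neq1$ or $\tau(n)\neq n$.
\end{corollary}

So the vexillary ($2143$-avoiding) permutations give a self-dual Hopf algebra,
while the $123$-avoiding and the $1324$-avoiding permutations do not.

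\subsection{Earlier work}
Foissy \cite{Fo-FC} proved that a free and cofree connected graded Hopf algebra is
self-dual, and is determined by its Hilbert series. As $H_A$ is always cofree, the
equivalence of a.\ and b.\ is his. What is new here is the equivalence with c.

The closest results on b.\ are also due to Foissy \cite{Fo-DP,Fo-PP}. In the
language of plane posets he treats $A=\emptyset$, $A=\{2413,3142\}$ and
$A=\{213\}$. He uses a second associative product together with a rigidity
theorem, such as that of Loday and Ronco \cite{LR-cof}. The argument of
\cite{Fo-DP} carries over whenever the avoiding permutations are closed under
direct sums. Condition c.\ supplies no such product, since the place of the graft
may vary arbitrarily with $\sigma$. We know of no earlier necessary and sufficient
condition.

\subsection{Our approach}
\noindent{\bf 1.} {\it Grafts give free modules.} From the grafts we get a
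filtration by submodules of free modules with generators of {\it positive} degree.
This shift in degree forces a relation of least degree to occur already in a
smaller Hopf subalgebra.

\noindent{\bf 2.} {\it Without grafts, gluing is one-dimensional.} If c.\ fails we
construct long, rigid permutations. Gluing them end to end is an associative
operation, and we show this is incompatible with freeness.

\noindent{\bf 3.} {\it Overlaps cancel.} These permutations may also be glued
along each other. We remove such terms by a signed sum, in which a small patch
between two layers is assigned to one layer or to the other.

\subsection{Organization of the article}
Part I, Sections \ref{sec:perm} and \ref{sec:free}, recalls the Hopf algebras $H_A$
and basic facts on freeness. Part II, Section \ref{sec:slots}, shows that c.\
implies b. In Part III, Sections \ref{sec:assoc} to \ref{sec:cancel} give the
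converse, and Section \ref{sec:end} completes the proofs and gives examples.

\parthead{Part I: The setting}

\section{Permutations and cuts}\label{sec:perm}

We describe $H_A$ in terms of cuts, and introduce the Hopf subalgebras we need.

\subsection{Pairs of total orders}
As in \cite{Fl}, a permutation is a finite set with two total orders $(T_1,T_2)$,
up to isomorphism. Its subsets are its patterns. We say $a$ is {\it below} $b$,
written $a<b$, if $a$ precedes $b$ in both orders. We say $a$ is {\it left of} $b$,
written $a\lhd b$, if $a$ precedes $b$ in $T_1$ and follows it in $T_2$. Both
relations are transitive. The words comparable, down-set and up-set refer to $<$,
and the {\it first point} is the least one for $T_1$. Paths and connectedness refer
to the comparability graph of $<$.

A point {\it touches} a set if it is equal or comparable to one of its points. For
a connected set $Z$ we have:
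\begin{equation}\label{eq:F}
\text{If $q$ does not touch $Z$, then $q\lhd Z$ or $Z\lhd q$.}
\end{equation}
Otherwise $Z$ would have comparable points $a,b$ with $a\lhd q\lhd b$.

The skew sum $\sigma\ominus\tau$ puts $\sigma$ left of $\tau$, and the direct sum
$\sigma\oplus\tau$ puts $\sigma$ below $\tau$. By \eqref{eq:F} a permutation is the
skew sum of its connected components. So it is connected iff it is nonempty and has
no global descent. A sequence $(X_1,\ldots,X_r)$ of disjoint subsets is
{\it layered} if no point of a later set is below a point of an earlier one. A
{\it cut} of $w$ is a layered pair with union $w$.

\subsection{The Hopf algebra}
Let $\cC$ be the set of $A$-avoiding permutations. It is closed under patterns and
skew sums, and every nonempty set with these two properties arises from some $A$.
By \cite[Sec.~8.2, Thm.~8.2]{Fl}, the connected graded Hopf algebra $H=H_A$ has
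basis $M_w$, $w\in\cC$, with
\[
M_\sigma M_\tau=\sum_{w\in\cC}
\#\{\text{cuts $(X,X')$ of $w$}: X\cong\sigma,\ X'\cong\tau\}\,M_w,
\]
\[
\Delta(M_w)=\sum_{w=\sigma\ominus\tau}M_\sigma\te M_\tau .
\]
The coproduct deconcatenates the word of components. So $H$ is cofree, and its Lie
algebra $\fg$ of primitives is spanned by the $M_w$ with $w$ connected.

\begin{definition}
A subset $\cE\subseteq\cC$ is {\it closed} if it contains the empty permutation,
the components of its members, and every $w\in\cC$ having a cut with both parts in
$\cE$. It then spans a Hopf subalgebra $H_\cE$.

For a set $\cT$ of connected members of $\cC$, let $\gen\cT$ consist of those
$w\in\cC$ which are the union of a layered sequence of copies of members of $\cT$.
These copies are the {\it tiles}. This is the smallest closed set containing $\cT$.
\end{definition}

\section{Free Hopf algebras}\label{sec:free}

This section collects known facts, with short proofs. Hopf algebras are connected
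and graded, with finite dimensional graded pieces. Modules are non-negatively
graded. Recall that such an algebra $B$ is free iff $\Tor_2^B(\kk,\kk)=0$. The
first lemma is a standard variant of a theorem of Milnor and Moore \cite{MM}.

\begin{lemma}\label{lem:MM}
Let $B$ be a graded Hopf subalgebra of $H$, and $N$ a left $B$-module. Suppose $N$
has a graded coaction $\delta:N\to H\te N$ with $\delta(bx)=\Delta(b)\delta(x)$.
Then $N$ is free over $B$. In particular $H$ is free as a left $B$-module, and by
symmetry as a right $B$-module.
\end{lemma}

\begin{proof}
Let $V$ be a graded complement of $B_+N$. Then $B\te V\to N$ is onto. Its composite
with $N\to H\te N/B_+N=H\te V$ sends $b\te v$ to $b\te v$ plus terms whose second
factor has lower degree. So it is injective.
\end{proof}

\begin{lemma}\label{lem:sub}
Suppose $H$ is free.
\begin{itemize}
\item[a.] Every graded Hopf subalgebra $B$ is free.
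\item[b.] If $V\subseteq\fg$ is a graded subspace with degrees in $[N,2N)$, then
$T(V)\to H$ is injective.
\item[c.] In characteristic zero, two linearly independent homogeneous primitives
do not commute.
\end{itemize}
\end{lemma}

\begin{proof}
a. By Lemma \ref{lem:MM}, $0\to H_+\to H\to\kk\to0$ is a free resolution over $B$.
(See \cite{YZ} for a more general result.)

b. The subalgebra generated by $V$ is free by a. For degree reasons $V$ generates
it minimally.

c. Otherwise they generate a commutative free algebra. This is $\kk[x]$ with $x$
primitive, and its primitives are the multiples of $x$.
\end{proof}

The next result is \cite[Cor.~5, Thm.~7]{Fo-FC}. Characteristic two is excluded
there, so we include a proof.

\begin{lemma}[Foissy]\label{lem:foissy}
Two free and cofree Hopf algebras $H,H'$ with the same Hilbert series are
isomorphic as graded Hopf algebras. Hence a cofree Hopf algebra is self-dual iff it
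is free.
\end{lemma}

\begin{proof}
Suppose $\varphi$ is an isomorphism between the Hopf subalgebras generated in
degrees $<n$. Let $\tilde\Delta$ be the reduced coproduct, and let $Z$ be the
kernel of $\tilde\Delta\te1-1\te\tilde\Delta$ on $(H_+\te H_+)_n$. Via $\varphi$
this is the same space for $H$ and $H'$. By cofreeness $\tilde\Delta$ maps both
$H_n$ and $H'_n$ onto $Z$, and the two kernels have equal dimension. So $\varphi$
extends from the decomposable elements to a linear isomorphism $H_n\to H'_n$
commuting with the maps to $Z$. By freeness we get an isomorphism of the
subalgebras generated in degrees $\leq n$. It respects the coproduct, since it does
so on generators. For the last statement, note that duality exchanges free and
cofree.
\end{proof}

\parthead{Part II: From grafts to freeness}

\section{Universal slots}\label{sec:slots}

Here $\kk$ is arbitrary. We show that permutations which accept all grafts at some
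fixed place may be discarded when looking for a relation of least degree.

\begin{definition}
A {\it slot} is a permutation $m$ with a distinguished point $*$ which is maximal
but not minimal (an {\it upper} slot), or minimal but not maximal (a {\it lower}
slot). Replacing $*$ by a copy of $\pi$, all of whose points relate to the rest as
$*$ did, gives $m[\pi]$. We call $m$ a slot {\it of} $m[\emptyset]$. Its degree is
the size of $m[\emptyset]$, which is at least $1$. For a closed set $\cE$, the slot
is {\it $\cE$-universal} if $m[\pi]\in\cC$ for all $\pi\in\cE$.
\end{definition}

The self-grafts of $\sigma$ are the $m[\sigma]$ with $m$ a slot of $\sigma$.

\begin{proposition}\label{pro:descent}
Let $\cE$ be closed, and let $\cE'$ consist of its members having no
$\cE$-universal upper slot. Then $\cE'$ is closed. Put $E=H_\cE$ and
$E'=H_{\cE'}$. If $n$ is the least degree in which $\Tor_2^E(\kk,\kk)$ is nonzero,
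then $\Tor_2^{E'}(\kk,\kk)_n\neq0$.
\end{proposition}

\begin{proof}
Replace $\cC$ by the set of all patterns of members of $\cE$. This changes neither
$E$ nor $\cE'$, because $m[\pi]\in\cC$ implies $m[\pi]\in\cE$ when $m[\emptyset]$
and $\pi$ are in $\cE$. Let $\cP$ be the set of $\cE$-universal upper slots. Now
$m[\pi]\in\cC$ for all $m\in\cP$ and $\pi\in\cC$. We have:
\begin{itemize}
\item[i.] $\cP$ is stable under deleting points other than $*$, as long as some
point below $*$ remains.
\item[ii.] $\cP$ is stable under skew sums, on either side, with members of $\cC$.
\item[iii.] $m[\pi]\notin\cE'$ for $m\in\cP$ and $\pi\in\cC$, since
$m[\pi\ominus*]$ is in $\cP$.
\end{itemize}
By i.\ and ii.\ the set $\cE'$ is closed. Let $P$ be the graded vector space with
basis $\cP$, and define
\[
\iota:E\to P\te H,\qquad
\iota(M_w)=\sum_{m\in\cP,\ m[\pi]=w}m\te M_\pi .
\]
Its kernel is $E'$, by iii.\ and by the terms with $\pi=\emptyset$. The coefficient
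of $m\te M_\pi$ in $\iota(M_\sigma M_\tau)$ is the number of cuts of $m[\pi]$ with
parts $\sigma,\tau$.

\step{The left action:} Let the coefficient of $m$ in $M_\sigma\cdot m'$ be the
number of down-sets $Z\not\ni*$ of $m$ with $Z\cong\sigma$ and
$m\setminus Z\cong m'$. Counting flags of down-sets and using i., this makes $P$ a
left $E'$-module. Let $E'$ act on $P\te H$ through the first factor.

By i.\ and iii., a down-set of $m[\pi]$ which belongs to $\cE'$ contains no point
of $m$ below $*$. It is then disjoint from $\pi$, and removing it from $m$ leaves a
member of $\cP$. Hence $\iota$ is $E'$-linear.

Give $P$, and so $P\te H$, the coaction
$\delta(m)=\sum_{m=\sigma\ominus m'}M_\sigma\te m'$, where $*\in m'$. A down-set of
a skew sum is a pair of down-sets of the summands. With ii.\ this gives
$\delta(bm)=\Delta(b)\delta(m)$ for $b\in E'$. By i.\ and ii., $\iota$ is a map of
comodules. So Lemma \ref{lem:MM} shows that the cokernel of $\iota$ is free over
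$E'$. Thus $E/E'\to P\te H$ is a split injection of $E'$-modules, and it induces an
injection
\[
\bar\iota:N=E_+/E'_+E\longrightarrow\bar P\te H,\qquad \bar P=P/E'_+P .
\]

\step{The right action:} For $\tau\in\cE$ define an operator $R_\tau$ on $P\te H$.
The coefficient of $m\te M_\pi$ in $R_\tau(m'\te M_{\pi'})$ is the number of pairs
of down-sets $I\ni*$ of $m$ and $J$ of $\pi$ with
\[
I\cong m',\qquad J\cong\pi',\qquad m[\pi]\setminus I[J]\cong\tau .
\]
This operator commutes with the left action, as both composites count the same
flags $Z\subset I$ together with $J$. So it acts on $\bar P\te H$. The pairs with
$I=m$ give
\begin{equation}\label{eq:R1}
R_\tau x\equiv x\,(1\te M_\tau)\pmod{P_{>s}\te H}
\qquad\text{for } x\in P_s\te H .
\end{equation}
Consider a cut of $m[\pi]$ with parts $w,\tau$. If the first part contains all
points of $m$ below $*$, the cut is given by a pair $(I,J)$. If not, the first part
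is a proper subset of $m[\emptyset]$. Therefore
\begin{equation}\label{eq:R2}
\iota(M_wM_\tau)\equiv R_\tau\,\iota(M_w)\pmod{P_{>|w|}\te H}.
\end{equation}

\step{The filtration:} Let $N^s=\bar\iota^{-1}(\bar P_{\geq s}\te H)$. Then
$N^1=N$, and $N^s$ lies in degrees $\geq s$. By \eqref{eq:R1} and \eqref{eq:R2},
$N^s$ is a right $E$-submodule, and $N^s/N^{s+1}$ embeds as a right $E$-module in
$\bar P_s\te H$. This last module is free by Lemma \ref{lem:MM}, and lies in
degrees $\geq1$. Let $Q_s$ be the cokernel of the embedding. Then
\[
\Tor_1^E(N^s/N^{s+1},\kk)\cong\Tor_2^E(Q_s,\kk).
\]
The right side vanishes in degree $n$. Indeed $Q_s$ lies in degrees $\geq1$, and
the second term of the minimal resolution of $\kk$ lies in degrees $\geq n$. The
filtration is finite in each degree, so $\Tor_1^E(N,\kk)_n=0$.

Finally consider $0\to E'_+E\to E_+\to N\to0$. Since $E$ is free over $E'$ we have
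$E'_+E\cong E'_+\te_{E'}E$, and so
$\Tor_1^E(E'_+E,\kk)\cong\Tor_2^{E'}(\kk,\kk)$. In degree $n$ this maps onto
$\Tor_1^E(E_+,\kk)\cong\Tor_2^E(\kk,\kk)$.
\end{proof}

Reversing both total orders reverses the product and the coproduct, and exchanges
upper and lower slots. So the proposition also holds for lower slots.

\begin{theorem}\label{thm:suff}
If condition c.\ of the Main Theorem holds, then $H$ is free.
\end{theorem}

\begin{proof}
Suppose not. Choose a closed set $\cE$ and $n$ with
$\Tor_2^{H_\cE}(\kk,\kk)_n\neq0$, where $n$ is least possible. Subject to this, let
the set $\cT$ of connected members of $\cE$ of size $\leq n$ have as few elements
as possible. As $\gen\cT$ and $\cE$ agree in sizes $\leq n$, we may take
$\cE=\gen\cT$. In characteristic zero $\cE$ has at least two connected members.
For if $v$ were the only one, then $M_v^k=k!\,M_{v\ominus\cdots\ominus v}$ and
$H_\cE=\kk[M_v]$ would be free.

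By Proposition \ref{pro:descent} and minimality, no member of $\cT$ has an
$\cE$-universal slot. So for each of the finitely many slots $m$ of members of
$\cT$, there is $\pi_m\in\cE$ with $m[\pi_m]\notin\cC$. Let $\sigma\in\cE$ be the
skew sum of all the $\pi_m$ and, in characteristic zero, of two different connected
members of $\cE$. By c.\ there is a slot $m'$ of $\sigma$ with
$m'[\sigma]\in\cC$. Some tile of $\sigma$ has a point comparable to $*$. This tile
together with $*$ is a slot $m$ of a member of $\cT$. But then $m[\pi_m]$ is a
pattern of $m'[\sigma]$, a contradiction.
\end{proof}

\parthead{Part III: From freeness to grafts}

\medskip
In Sections \ref{sec:assoc} to \ref{sec:cancel} we assume that {\it $\kk$ has
characteristic zero and $H$ is free}. Our goal is the following.

\begin{theorem}\label{thm:nec}
Let $\rho\in\cC$ have $\cT_\rho$ as its set of components. If $\gen{\cT_\rho}$ has
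at least two connected members, then $\rho$ has a self-graft in $\cC$.
\end{theorem}

\section{Associative tensors}\label{sec:assoc}

We give the obstruction to freeness, and a first application of it.

\subsection{The obstruction}
Let $\fa\subseteq\fg$ be a graded subspace with a graded bilinear product
$\star:\fa\te\fa\to\fa$ such that $a\star b-b\star a=[a,b]$, the commutator in $H$.

\begin{definition}
A tensor $\theta\in\fa^{\te11}$ is {\it associative} if, for each order of its
eleven factors, their $\star$-product does not depend on the bracketing. It is
{\it separated} if $\theta\in V_1\te\cdots\te V_{11}$ for graded subspaces
$V_i\subseteq\fa$ whose degrees lie in pairwise disjoint subsets of an interval
$[N,1.1N]$.
\end{definition}

\begin{lemma}\label{lem:eleven}
An associative and separated tensor is zero.
\end{lemma}

\begin{proof}
Permute the factors of $\theta$ in any way, and write the result as
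$\sum x_1\te\cdots\te x_{11}$. In every associative algebra
\[
[a,bcd]-[ab,cd]-[da,bc]+[dab,c]=0 .
\]
Take $\star$-products, with $a=x_1\cdots x_4$, $b=x_5$, $c=x_6\cdots x_{10}$ and
$d=x_{11}$. Bracket each of the eight entries of the commutators arbitrarily. As
$\theta$ is associative, the identity holds after summation.

All eight entries are primitive with degrees in $[4N,8N)$. By Lemma
\ref{lem:sub}.b the identity remains true with $[x,x']$ replaced by
$x\te x'-x'\te x$. The only entry of degree less than $5N$ is $a$. Hence
\[
\sum (x_1\star\cdots\star x_4)\te(x_5\star\cdots\star x_{11})=0
\]
for all bracketings and all orders of the factors of $\theta$. Taking linear
combinations and multiplying in $H$ we get, for the original order,
\[
\sum\,[x_1,[x_2,[x_3,x_4]]]\cdot[x_5,[x_6,\ldots,[x_{10},x_{11}]\cdots]]=0 .
\]
By Lemma \ref{lem:sub}.b this holds in $T(V_1\oplus\cdots\oplus V_{11})$. Its
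component in $V_1\te\cdots\te V_{11}$ is $\theta$.
\end{proof}

\subsection{Wide connected permutations}

\begin{lemma}\label{lem:wide}
Let the closed set $\cE$ have two different connected members $v,v'$.
\begin{itemize}
\item[a.] Every connected $u\in\cE$ starts a sequence $u=u_1,u_2,\ldots$ of
connected members, where $u_{i+1}$ has a cut with one part $u_i$ and the other part
$v$ or $v'$.
\item[b.] Every member of $\cE$ is a pattern of a connected member.
\end{itemize}
\end{lemma}

\begin{proof}
For different connected $u,u'\in\cE$, the commutator $[M_u,M_{u'}]$ is primitive,
and nonzero by Lemma \ref{lem:sub}.c. So some connected member has a cut with parts
$u$ and $u'$, in some order. This gives a. It also shows that any finitely many
connected members are patterns of a single connected member.

For b.\ it is now enough to show that for connected $u\in\cE$, some connected
member contains $u\ominus u$, as we may then iterate. Suppose none does. Let $\fa$
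be spanned by the connected members containing $u$, and let $a\star b$ be the sum
of the connected terms of $ab$. Then $a\star b-b\star a=[a,b]$.

Suppose a connected member of $\cE$ is a layered union of three connected sets,
each containing $u$. The union of any two of them is connected, since otherwise it
would contain $u\ominus u$. So both bracketings of a triple product count the same
layered triples, and $\star$ is associative. With the sequence from a., the tensor
$M_{u_{i+1}}\te\cdots\te M_{u_{i+11}}$ is separated for large $i$. This contradicts
Lemma \ref{lem:eleven}.
\end{proof}

\section{Rods and windows}\label{sec:rods}

{\it Suppose from now on that $\rho$ is a counterexample to Theorem
\ref{thm:nec}.} We construct permutations which can lie along each other only in a
rigid way.

\subsection{The tiles}
Let $y$ be the skew sum of $2|\rho|+1$ copies of $\rho$.

\begin{lemma}\label{lem:W}
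In a member of $\gen{\cT_\rho}$, no point touches every point of a copy of $y$.
\end{lemma}

\begin{proof}
Such a point $a$ would be below all of $y$ or above all of $y$, because different
summands of $y$ are incomparable. Say it is below. Let $X$ be the tile containing
$a$. A point of $X$ lies in the $T_1$-span of at most one summand of $y$, and
likewise for $T_2$. So there is a summand $X'\cong\rho$ neither of whose spans
contains a point of $X$. The points of $X'$ are above $a$, so they lie in later
tiles, and none is below a point of $X$. Thus $X\cup X'=m[\rho]$ for an upper slot
$m$ of a component of $\rho$. Taking the skew sum with the other components gives a
self-graft of $\rho$ in $\cC$, a contradiction.
\end{proof}

By Lemma \ref{lem:wide} there are two different connected $z,z'\in\gen{\cT_\rho}$
containing $y$. From now on the tiles are the copies of $z$ and $z'$, and
{\it tiled} means belonging to $\gen{z,z'}$. We write $O(1)$ for quantities bounded
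in terms of $z$ and $z'$.

\subsection{A horizontal coordinate}
In a connected permutation let $h(q)$ be the distance from the first point $o$ to
$q$. The next lemma is a form of the dominating path property, familiar from graphs
without asteroidal triples \cite{COS}.

\begin{lemma}\label{lem:h}
\begin{itemize}
\item[a.] If $q$ precedes $q'$ in $T_1$, then $\dist(q,q')\leq h(q')-h(q)+2$.
\item[b.] If $h(q')\geq h(q)+2$, then $q\lhd q'$.
\item[c.] If a connected set $Z$ has points $q',q''$ with
$h(q')+2\leq h(q)\leq h(q'')-2$, then $q$ touches $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
a. Take a shortest path from $o$ to $q'$. Neither $q\lhd o$ nor $q'\lhd q$, so by
\eqref{eq:F} the point $q$ touches some point $g$ on the path. Then
$h(q)\leq h(g)+1$ and $\dist(q,q')\leq1+h(q')-h(g)$.

b. The points are incomparable, and $q'$ cannot precede $q$ by a.

c. This follows from b.\ and \eqref{eq:F}.
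\end{proof}

\subsection{Rods}
A {\it zigzag} of length $d\geq1$ is a sequence
\[
q_0\geq p_1\leq q_1\geq p_2\leq\cdots\geq p_d\leq q_d .
\]
The $p_k$ are its {\it valleys} and the $q_k$ its {\it peaks}.

\begin{definition}
A {\it $\nu$-rod} of length $d$ is a tiled permutation with a marked zigzag of
length $d$ and $\nu$ marked copies $y_1,\ldots,y_\nu$ of $y$, such that
\[
q_0\lhd y_1\lhd\cdots\lhd y_\nu\lhd q_d
\]
and every tile contains a marked point.
\end{definition}

By Lemma \ref{lem:wide}.b there is a connected tiled permutation containing a skew
sum of $\nu+2$ copies of $y$. Choosing a zigzag and deleting the tiles without
marked points, we see that $\nu$-rods exist for every $\nu$.

By \eqref{eq:F} every marked point of a rod touches the zigzag. So the rod is
connected, and lies within distance $O(1)$ of its zigzag. A point touching three of
the $y_r$ would touch every point of the middle one. So Lemma \ref{lem:W} gives
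$\nu\leq4d$.

Let $\nu$ be large, and fix a $\nu$-rod $Y$ of {\it least} length $D$. As
$D\geq\nu/4$, we may assume $D$ exceeds any given multiple of the quantities
$O(1)$. Denote the zigzag of $Y$ by
\[
F:\quad b_0\geq a_1\leq b_1\geq\cdots\geq a_D\leq b_D .
\]

\begin{lemma}\label{lem:rigid}
In any connected tiled permutation containing $Y$:
\begin{itemize}
\item[a.] If $a_i,a_j$ have a common upper bound, then $|i-j|\leq1$.
\item[b.] If $b_i,b_j$ have a common lower bound, then $|i-j|\leq1$.
\item[c.] If $a_i,a_j$ have a common lower bound, then $i=j$.
\item[d.] With $c=h(b_0)$, both $h(a_i)$ and $h(b_i)$ equal $c+2i+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By minimality no zigzag from $b_0$ to $b_D$ has length less than $D$. A failure of
a., b.\ or c.\ would give a shortcut. A shortest path alternates between going up
and going down, so we also get $\dist(b_0,b_D)\geq2D-2$. By Lemma \ref{lem:h}.a,
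$h(b_D)\geq c+2D-4$. Since $h$ changes by at most $1$ along an edge, d.\ follows.
\end{proof}

We call $c$ the {\it position} of this copy of $Y$, and $[c,c+2D]$ its
{\it range}.

\subsection{Saturation}
A {\it thickening} is a member of $\cC$ which is a layered union $(u^-,Y,u^+)$,
where $u^-$ and $u^+$ are tiled and all their points touch $F$. It is connected and
tiled. A {\it piece} is a thickening $Y\cup\gamma$ with $|\gamma|\leq|Y|$, where
$\gamma$ is all of $u^+$ (an upper piece) or all of $u^-$ (a lower piece). There
are finitely many pieces.

A thickening $u$ {\it admits} an upper piece $Y\cup\gamma$ if $\gamma$ can be
attached to $u$ as an up-set, such that the result is in $\cC$ and restricts to the
given $Y\cup\gamma$. For lower pieces use down-sets.

\begin{lemma}\label{lem:sat}
There is a thickening $u$ such that any finite sequence of pieces admitted by $u$,
with repetitions allowed, can be attached to $u$ one after another.
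\end{lemma}

\begin{proof}
Choose $u$ admitting as few pieces as possible. Attaching a piece gives a
thickening $\hat u$. Every piece admitted by $\hat u$ is admitted by $u$, as $\cC$
is closed under patterns. So $\hat u$ admits the same pieces as $u$, and we may
continue.
\end{proof}

We fix such a $u$.

\subsection{Windows}
By Lemmas \ref{lem:h} and \ref{lem:rigid}.d there is $\kappa=O(1)$ such that the
tile of $Y$ through $b_j$ is left of the tile through $b_{j'}$ whenever
$j'\geq j+\kappa$. Put $\ell=10\kappa$. A {\it patch} is a $9$-rod of length
$d\leq\ell$. Patches have $d\geq3$ and size $O(1)$, so there are $O(1)$ of them.
Every tile contains $y$. Hence:
\begin{equation}\label{eq:patch}
\text{The part of $F$ from $b_j$ to $b_{j+\ell}$ is the zigzag of a patch in $Y$.}
\end{equation}
Indeed, mark copies of $y$ in the tiles through
$b_{j+\kappa},\ldots,b_{j+9\kappa}$.

\begin{definition}
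Let $\alpha$ be a patch of length $d$, with valleys $p_k$ and peaks $q_k$, and let
$i$ be an integer. A copy of $\alpha$ lies in
\begin{itemize}
\item the {\it upper window} $(\alpha,i)$ if $(Y,\alpha)$ is layered and
$a_{i+k}<p_k$ for $1\leq k\leq d$,
\item the {\it lower window} $(\alpha,i)$ if $(\alpha,Y)$ is layered and
$q_k<b_{i+k}$ for $1\leq k\leq d-1$.
\end{itemize}
The window is {\it open} if $u$ admits an upper, respectively lower, piece
consisting of a copy of $\alpha$ in this window.
\end{definition}

The points of a patch in a window of index $i$ have $h=c+2i+O(1)$. So we may fix
an integer $\Lambda=O(1)$ with $\Lambda\geq2\ell$ such that:
\begin{itemize}
\item If $\Lambda\leq i\leq D-\Lambda$, all these points touch $F$ and are right of
$b_0$.
\item Patches in windows whose indices differ by at least $\Lambda/2$ have no
comparable points.
\end{itemize}

For each integer $r$ with $1\leq r\leq D/\Lambda-2$, consider the open upper
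windows $(\alpha,i)$ with $r\Lambda\leq i$ and $i+d\leq r\Lambda+\ell$. If there
are any, choose one with $d$ {\it minimal}. Let $W^+$ be the set of chosen windows.

\begin{lemma}\label{lem:random}
There is a set $W^-$ of lower windows, with indices in $[\Lambda,D-\Lambda]$ and
pairwise at least $\Lambda$ apart, with the following property. Let $e$ be an
integer and $I$ an integer interval of length at least $D/1000$, with $I$ and $I-e$
contained in $[0,D]$. Suppose a window was chosen for every $r$ with
$r\Lambda\in I$. Then there is $(\alpha,i)\in W^+$ with $i\in I$ and
$(\alpha,i-e)\in W^-$.
\end{lemma}

\begin{proof}
For each zone $[3s\Lambda,(3s+2)\Lambda)$ contained in $[\Lambda,D-\Lambda]$,
choose a patch and an index in the zone, uniformly and independently. Given $e$ and
$I$, each zone contained in $I-e$ contains $i-e$ for some $(\alpha,i)\in W^+$. The
choice made for this zone is $(\alpha,i-e)$ with probability bounded below
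independently of $D$. The number of these zones is at least a constant times $D$.
So the probability of failure for $(e,I)$ is exponentially small in $D$, while
there are only $O(D^3)$ pairs $(e,I)$.
\end{proof}

The following is the key property of the windows.

\begin{proposition}\label{pro:align}
Let a connected tiled permutation contain a layered pair $(u,u')$ of copies of $u$,
with positions $c,c'$. Suppose both ranges contain an interval $K$ of length at
least $D/50$. Then there are $J=(\alpha,i)\in W^+$ and $J'=(\alpha,i')\in W^-$,
with $c+2i$ in the middle third of $K$, such that: A copy of $\alpha$ for which
$(u,\alpha,u')$ is layered lies in the window $J$ of $u$ iff it lies in the window
$J'$ of $u'$.
\end{proposition}

\begin{proof}
Use primes for the data of $u'$.

\step{The zigzags are in step:} Consider the $j$ for which $c'+2j$ is in the middle
two thirds of $K$. Let $\beta$ be the union of the tiles of $Y'$ containing $a'_j$
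or $b'_j$ for such $j$. By Lemma \ref{lem:h}.c all points of $\beta$ touch $F$. So
$\beta$ is an upper piece admitted by $u$, and each $a'_j$ is above some valley
$a_{f(j)}$.

The map $f$ is injective by Lemma \ref{lem:rigid}.c for $Y'$, and
$|f(j+1)-f(j)|\leq1$ by Lemma \ref{lem:rigid}.a for $Y$. So $f(j)=\pm j+e$ for some
$e$. The sign is $+$, because $c+2f(j)=c'+2j+O(1)$. Shift the numbering of $F'$ by
$e$, so that $a_j<a'_j$ for the indices considered. Then $a_j$ is below $b'_{j-1}$
and $b'_j$, and Lemma \ref{lem:rigid}.b for $Y'$ gives, for these $j$,
\begin{equation}\label{eq:step}
a_j<b'_l\iff l\in\{j-1,j\}.
\end{equation}

Let $I$ be the set of $i$ with $c+2i$ in the middle third of $K$. For
$r\Lambda\in I$, apply \eqref{eq:patch} to the part of $F'$ from $b'_{r\Lambda}$ to
$b'_{r\Lambda+\ell}$. This gives an open upper window of $u$, so a window was
chosen for $r$. By Lemma \ref{lem:random} there is $J=(\alpha,i)\in W^+$ with
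$i\in I$, such that $J'=(\alpha,i-e)\in W^-$. In the shifted numbering, lying in
$J'$ means $q_k<b'_{i+k}$ for $1\leq k\leq d-1$.

Let a copy of $\alpha$ between $u$ and $u'$ lie in one of the two windows. Its
points touch both $F$ and $F'$. So each of them is above a valley $a_l$ and below a
peak $b'_{l'}$, and all such indices are $i+O(1)$.

\step{From $J$ to $J'$:} For $1\leq k\leq d-1$, the point $q_k$ is above $a_{i+k}$
and $a_{i+k+1}$. By \eqref{eq:step} the only peak of $F'$ which can be above it is
$b'_{i+k}$. So the copy lies in $J'$.

\step{From $J'$ to $J$:} Suppose the copy lies in $J'$. By \eqref{eq:step}, if
$a_l<p_k$ then
\begin{equation}\label{eq:ends}
\begin{cases}
l\in\{i+1,i+2\}, & k=1,\\
l=i+k, & 1<k<d,\\
l\in\{i+d-1,i+d\}, & k=d.
\end{cases}
\end{equation}
Assume it does not lie in $J$. Then $a_{i+1}\not<p_1$ or $a_{i+d}\not<p_d$.

The thickening $u$ admits both $\beta$ and this copy of $\alpha$. By Lemma
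\ref{lem:sat} there is a new member of $\cC$ which is a layered union
$(u,\beta,\alpha)$, and in which $Y\cup\beta$ and $Y\cup\alpha$ are as before. In
it we still have $a_j<a'_j$. So by Lemmas \ref{lem:rigid}.d and \ref{lem:h}.c, the
points $p_1$ and $p_d$ touch the part of $F'$ running from the first to the last of
the valleys $a'_j$ considered. Hence
\[
p_1>a'_l>a_l,\qquad p_d>a'_{l'}>a_{l'}
\]
for some $l,l'$. Since $Y\cup\alpha$ is unchanged and $d\geq3$, \eqref{eq:ends} and
our assumption show that $[l,l']$ is a nonempty proper subinterval of $[i+1,i+d]$.

Now take the zigzag
\[
q_0\geq a'_l\leq b'_l\geq\cdots\geq a'_{l'}\leq q_d
\]
and the nine copies of $y$ marked in $\alpha$. The tiles of $\beta\cup\alpha$
meeting these points form a patch of length $l'-l+1<d$. It lies in an open upper
window of index $l-1$. This contradicts the minimality in the choice of $J$.
\end{proof}

\section{Cancellation of overlaps}\label{sec:cancel}

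We construct a nonzero tensor which is associative and separated. By Lemma
\ref{lem:eleven} this proves Theorem \ref{thm:nec}.

\subsection{Splitting the commutator}
For connected $\sigma,\tau\in\cC$ define $M_\sigma\star M_\tau=\sum\pm M_w$. The sum
is over connected $w\in\cC$ with a partition $(X,X')$, where $X\cong\sigma$ contains
the first point of $w$, where $X'\cong\tau$, and where $(X,X')$ or $(X',X)$ is a
cut. The sign is $+$ in the first case and $-$ in the second. Then
$a\star b-b\star a=[a,b]$ on $\fg$. (Splitting a product according to an extreme
letter is the idea behind the dendriform products of \cite{LR}.)

An {\it arrangement} is a connected $w\in\cC$ with a partition into connected sets
$X_1,\ldots,X_{11}$ which is layered in some order. Draw an arrow $i\to j$, for
$i\neq j$, if a point of $X_i$ is below a point of $X_j$. Let $\mu$ be a bracketed
$\star$-product of the eleven factors, in any order. Then
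\[
\mu(M_{\sigma_1}\te\cdots\te M_{\sigma_{11}})=\sum\epsilon_\mu\,M_w ,
\]
summed over the arrangements with $X_i\cong\sigma_i$. The weight $\epsilon_\mu$ has
one factor for each $\star$ in $\mu$. This factor is zero unless the parts in its
two arguments have connected union, the first point of this union is in the left
argument, and all arrows between the two arguments go the same way. It is then $+1$
if they go from the left argument to the right one, and $-1$ if not. So:
\begin{itemize}
\item[i.] $\epsilon_\mu$ depends only on the arrows and on the $T_1$-order of the
first points of the $X_i$.
\item[ii.] Suppose the arrows, ignoring directions, form a path visiting the parts
in the order of their first points. Then $\epsilon_\mu$ is independent of the
bracketing. Namely, it is zero unless this order is the order of multiplication,
and then it is $-1$ to the number of backward arrows.
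\end{itemize}

In the arrangements below each $X_i$ is tiled, contains a distinguished copy of
$u$, its {\it base}, and lies within distance $O(1)$ of the zigzag of the base. Two
parts {\it overlap} if the positions of their bases differ by at most $3D/2$.

\begin{lemma}\label{lem:line}
If no two parts overlap, then $\epsilon_\mu$ is independent of the bracketing.
\end{lemma}

\begin{proof}
Order the parts by position. The values of $h$ on a part are within $O(1)$ of its
range. So only consecutive parts can have comparable points, and they all do since
$w$ is connected. By Lemma \ref{lem:h} the first point of a part with position $c$
has $h=c+O(1)$, and the first points come in the order of the positions. So ii.\
applies.
\end{proof}

\subsection{When $W^+$ is empty}
By Proposition \ref{pro:align} no two parts can then overlap. Let
$u=u_1,\ldots,u_{11}$ be given by Lemma \ref{lem:wide}.a for the tiles $z,z'$.
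Their sizes are distinct and equal to $|u|+O(1)$, and $|u|\geq\nu$. So the nonzero
tensor $M_{u_1}\te\cdots\te M_{u_{11}}$ is separated. It is associative by Lemma
\ref{lem:line}.

\subsection{When $W^+$ is not empty}
Let $R$ be the polynomial ring with a variable $t_J$ for each
$J\in W^+\sqcup W^-$. The degree of $t_J$ is the size of the patch of $J$.

\begin{definition}
A {\it stack} of type $\prod t_J^{n_J}$ is a member of $\cC$, partitioned into a
base $u$ and, for each $J$, a sequence of $n_J$ patches lying in the window $J$. We
require that it can be built from $u$ by attaching the patches one at a time, those
in upper windows as up-sets and those in lower windows as down-sets, following the
given sequence in each window.
\end{definition}

A stack is a thickening. Patches in different windows of $W^+$ have no comparable
points, so the last patch in any upper window is an up-set of the stack. Similarly
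the last patch in any lower window is a down-set.

Let $\phi:R\to\fg$ be the linear map sending a monomial to $\sum M_X$, summed over
all stacks $X$ of that type. It raises degrees by $|u|$. By Lemma \ref{lem:sat},
and since the characteristic is zero, the image of a monomial is nonzero iff all
windows occurring in it are open.

Write $t_J^{(i)}$ for $t_J$ in the $i$'th factor of $R^{\te11}$. Fix $J_0\in W^+$
and a large integer $L$, and put
\[
\Pi=\prod_{i\neq j}\ \prod_{J\in W^+,\ J'\in W^-}
\bigl(t_J^{(i)}-t_{J'}^{(j)}\bigr)\cdot
\prod_{i=1}^{11}\bigl(t_{J_0}^{(i)}\bigr)^{L^2+iL},
\qquad \theta=\phi^{\te11}(\Pi).
\]

\step{$\theta$ is separated:} Its $i$'th factor has degree $(L^2+iL)\deg t_{J_0}$,
up to an error bounded independently of $L$.

\step{$\theta$ is nonzero:} We may set the variables of non-open windows equal to
zero. All windows in $W^+$ are open, so every factor of $\Pi$ remains nonzero.
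Grade $R^{\te11}$ by $\mathbb N^{11}$. Each factor has a single term of
lexicographically largest multidegree, and so their product has a single such
monomial. Its image is nonzero, and no other term of $\theta$ has this multidegree.

\step{$\theta$ is associative:} The element $\mu(\theta)$ is a sum over
arrangements whose parts are stacks. Each contributes $\epsilon_\mu M_w$ times the
coefficient in $\Pi$ of the types of the stacks. By Lemma \ref{lem:line} it is
enough to show that the arrangements with an overlap contribute zero.

Fix $w$ and the eleven bases, with two of them overlapping. Their ranges share an
interval of length $D/2$. The endpoints of the other ranges cut this into at most
$21$ intervals. Let $K$ be one of length at least $D/50$. Every range either
contains $K$ or misses its interior. By Lemma \ref{lem:h}.c, any two bases whose
ranges contain $K$ have comparable points. So these bases are totally ordered by
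the arrows between them. Let $i\to j$ be the first two, and let $J,J'$ be given for
them by Proposition \ref{pro:align}. These choices depend only on $w$ and the
bases.

Take the last patch $\alpha$ in the window $J$ of $X_i$ and move it to $X_j$. By
Proposition \ref{pro:align} it lies in the window $J'$ of $X_j$. No point of $X_j$
is below a point of $\alpha$, so we get a stack with $\alpha$ as the last patch in
$J'$. The arrows are unchanged:
\begin{itemize}
\item The arrow $i\to j$ is already given by the bases. No arrow $j\to i$ appears,
as $\alpha$ was an up-set of $X_i$.
\item For any other part $X_l$ whose range contains $K$, the bases give arrows
$i\to l$ and $j\to l$. No point of $X_l$ is below a point of $\alpha$.
\item The remaining parts have no point comparable to $\alpha$, since the values of
$h$ on $\alpha$ are within $O(1)$ of the middle third of $K$.
\end{itemize}
The first points are also unchanged, because $\alpha$ is right of the point $b_0$
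of both bases. So the move gives an arrangement with the same $\epsilon_\mu$. In
the same way the last patch in $J'$ may be moved back to $X_i$.

These moves divide our arrangements into classes. If the two windows together hold
$n$ patches, the class has $n+1$ members, one for each way of writing
$n=n_J+n_{J'}$. The sum of their coefficients in $\Pi$ is the coefficient of a
monomial in the polynomial obtained from $\Pi$ by setting
$t_J^{(i)}=t_{J'}^{(j)}$. That polynomial is zero. So each class contributes zero,
and Theorem \ref{thm:nec} is proved. \qed

\section{The Main Theorem and examples}\label{sec:end}

We return to an arbitrary field.

\begin{proof}[Proof of the Main Theorem]
Lemma \ref{lem:foissy} shows that a.\ and b.\ are equivalent, and Theorem
\ref{thm:suff} that c.\ implies b. In characteristic zero, b.\ implies c.\ by
Theorem \ref{thm:nec}.

Suppose $H$ is free in characteristic $p$. In each degree $\Tor_2$ is computed by
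the bar complex, which comes from a finite complex of finitely generated free
abelian groups. So $\Tor_2$ vanishes over $\mathbb Q$ too, and Theorem
\ref{thm:nec} applies to $\cC$. Let $v$ be a component of a nonempty $\rho\in\cC$.
Over $\kk$ the element $M_v^p$ is primitive, and it is nonzero by freeness. So
$\gen{\cT_\rho}$ has a connected member of size $p|v|$, in addition to $v$. Thus
$\rho$ has a self-graft in $\cC$.
\end{proof}

The criterion can often be read off directly from $A$. By a direct sum we now mean
a direct sum of two nonempty permutations.

\begin{proposition}\label{pro:sets}
Over any field:
\begin{itemize}
\item[a.] $H_A$ is self-dual if no member of $A$ is a direct sum.
\item[b.] $H_A$ is self-dual if every member of $A$ is a direct sum, and none ends
with its largest entry.
\item[c.] Let the members of $A$ have length $\geq3$, with none a pattern of
another. If some member begins with $1$, and some member ends with its largest
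entry, then $H_A$ is not self-dual.
\end{itemize}
\end{proposition}

\begin{proof}
a. The self-graft $\sigma\oplus\sigma$ avoids $A$ whenever $\sigma$ does.

b. For nonempty $\sigma\in\cC$, put $*$ in front of $\sigma$, with value just under
the largest entry. This is a lower slot, with $*$ comparable to that entry only.
Suppose $\tau\in A$, of length $n$, occurs in the resulting self-graft. The
occurrence meets both copies of $\sigma$, and it uses the largest entry since
$\tau$ is connected. So for some $k\geq1$, $\tau$ begins with the values
$n-k,\ldots,n-1$ in some order. Write $\tau=\tau'\oplus\tau''$, where
$|\tau''|\geq2$ by assumption. The entry $n-1$ is in $\tau''$, so the first $k$
entries include all of $\tau'$, and in particular $1$. Then $k=n-1$ and $\tau$ ends
with $n$, a contradiction.

c. Let $1\oplus\tau'$ and $\tau''\oplus1$ be in $A$. Then
$\sigma=\tau'\ominus\tau''\ominus1\ominus12$ avoids $A$ and has two different
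components. Every self-graft of $\sigma$ contains $1\oplus\sigma$ or
$\sigma\oplus1$, and so a member of $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
If $\tau(n)\neq n$ use a.\ or b. If $\tau(1)\neq1$, first reverse both total
orders. In the remaining case use c.
\end{proof}

\begin{example}
Of the thirteen patterns of length four without global descents, only $1234$ and
$1324$ fail to give a self-dual Hopf algebra. By Lemma \ref{lem:foissy}, two
self-dual quotients are isomorphic as graded Hopf algebras iff they have the same
number of avoiding permutations of each length. So Stankova's theorem \cite{St}
that $1342$ and $2413$ are equally often avoided lifts to an isomorphism
$H_{\{1342\}}\cong H_{\{2413\}}$. On the other hand $H_{\{2143\}}$ and
$H_{\{1234\}}$ have the same Hilbert series \cite{We}, but are not isomorphic even
as algebras.
\end{example}

\begin{example}
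The dependence on the characteristic is real. For $A=\{12\}$ we get the divided
power algebra, which is self-dual only in characteristic zero.

For a noncommutative example, let $\cC$ be generated from $\emptyset$ and $213$ by
skew sums and the operation $\pi\mapsto1\oplus\pi$. Its connected members are $213$
and the $1\oplus\pi$. The latter have the $\cC$-universal slot
$1\oplus(*\ominus\pi)$. A self-graft of $213$ is connected, has size six and has no
least point, so it is not in $\cC$. Again the Hopf algebra is self-dual exactly in
characteristic zero.
\end{example}

Condition c.\ concerns all avoiding permutations, and we have no bound on the size
of the smallest one violating it. So the following remains open.

\begin{problem}
{\it Is there an algorithm which decides condition c.\ for a given finite set $A$?}
\end{problem}

\end{document}
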